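# The isomorphism problem for rank-one actions: intervals, boxes and arbitrary shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of classifying rank-one actions by their cutting-and-stacking parameters is studied. It is shown that isomorphism of probability preserving rank-one $\mathbb Z^d$-actions along arbitrary shapes is complete analytic, and hence not Borel, already for $d=1$. For actions along boxes, in particular for the classical rank-one transformations, an explicit isomorphism criterion with three alternating quantifiers over countable sets is found, and this number is proved to be optimal. King's weak closure theorem is extended to all nonsingular transformations of rank one along intervals, including the infinite measure preserving ones. It follows that their isomorphism relation is Borel.

## 0. Introduction

A rank-one action is determined by a sequence of finite combinatorial data, and many different sequences determine isomorphic actions. Foreman, Gao, Hill, Silva and Weiss [Fo–We] showed how to tell from the data whether a rank-one transformation is isomorphic to an odometer. Danilenko and Vieprik [DaVi1] did the same for nonsingular actions of countable groups along arbitrary shapes. Both works are steps towards a general problem: *decide from the parameters whether two rank-one actions are isomorphic.*

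For probability preserving $\mathbb Z$-actions along intervals, Foreman, Rudolph and Weiss [FoRuWe] deduced from King's weak closure theorem [Ki] that isomorphism is a Borel relation. Their proof is not constructive, and an explicit method was asked for in [GaHi]. A criterion for measure preserving actions along arbitrary shapes was given recently in [DaVi2]. We investigate how simple a criterion can be, in three settings:

- nonsingular $\mathbb Z$-actions along intervals, where isomorphism turns out to be Borel;
- probability preserving $\mathbb Z^d$-actions along boxes, where we find its exact Borel class;
- probability preserving $\mathbb Z^d$-actions along arbitrary shapes, where no Borel criterion exists.

The paper has 5 sections. Section 1 contains the definitions and two auxiliary lemmas on Rokhlin towers.

Section 2 is devoted to centralizers. In infinite measure, the centralizer of a rank-one transformation was known to be trivial in the mixing case [RyTh] and in the partially bounded case [Ga–Zh]. We prove that King's theorem needs no invariant measure at all (see Theorem 2.2 and Corollary 2.3).

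**Theorem A.** *Let $T$ be a nonsingular transformation of rank one along intervals. Then every invertible nonsingular transformation commuting with $T$ is a weak limit of powers of $T$. The isomorphism relation on the parameters of such transformations is Borel.*

In Section 3 we consider $\mathbb Z^d$-actions along boxes. For $d=2$ the weak closure theorem is false [DoKw], and we use a compactness argument instead. Given parameters $(C_n,F_n)$, we write $C_{n,l}:=C_{n+1}+\dots+C_l$. A set $L\subset\mathbb Z^d$ is an *$F$-packing* if the sets $F+a$, $a\in L$, are pairwise disjoint. The following is proved in Theorems 3.3 and 3.4.

**Theorem B.** *Let $T$ and $T'$ be probability preserving $\mathbb Z^d$-actions of rank one along boxes, with parameters $(C_n,F_n)$ and $(C'_n,F'_n)$. Then $T$ is a factor of $T'$ if and only if the following holds.*

$(*)$ *For all $n\ge0$ and rational $\epsilon>0$ there are $m\geq n$ and a nonempty $A\subset F'_m$ such that, for each $l>m$, some $F_l$-packing $L\subset F_l'-F_l$ satisfies*
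$$\#\Big((A+C'_{m,l})\,\triangle\,\big((C_{n,l}+L)\cap F'_l\big)\Big)\le\epsilon\,\#(A+C'_{m,l}).$$

*The actions are isomorphic if and only if $(*)$ holds in both directions. The isomorphism relation on these parameters is $\boldsymbol\Pi^0_3$-complete.*

Section 4 contains our main result (see Theorem 4.6). It concerns rank one in the sense of [DaVi1], often called funny rank one when $d=1$.

**Theorem C.** *For every $d\ge1$, the isomorphism relation on the parameters of probability preserving rank-one $\mathbb Z^d$-actions is complete analytic. More precisely, one can assign continuously to each tree on $\mathbb N$ the parameters of two spectrally isomorphic rank-one actions which are isomorphic if and only if the tree has an infinite branch.*

Thus the anti-classification theorem of [FoRuWe] for general ergodic transformations holds already in this class, whose members all have simple spectrum. In §4.1 we construct an action of an Abelian group whose centralizer is countable and contains the acting group with infinite index. In §4.2 we use generic two-point extensions to impose linear equations on the centralizer of its infinite power. These equations encode a tree. In §4.3 we pass to $\mathbb Z$-actions by a skew product over an odometer.

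Section 5 compares the results with earlier work and indicates the origin of the ideas used.

## 1. Rank-one actions and their parameters

### 1.1. Nonsingular actions of rank one

All acting groups are countable and Abelian, all measure spaces are standard, and sets are considered mod 0.

Let $T$ be a nonsingular action of $G$ on a $\sigma$-finite space $(X,\mu)$. A *tower* is a pair $(B,F)$, with $0<\mu(B)<\infty$ and $F\subset G$ finite, such that the *levels* $T_fB$, $f\in F$, are disjoint and each derivative $d\mu\circ T_f/d\mu$, $f\in F$, is constant on $B$. We call $F$ the *shape* of the tower.

Following [DaVi1, Definition 1.1 and Theorem 1.13], a free action $T$ on a non-atomic space is *of rank one along* $(F_n)_{n\ge0}$ if there are towers $(B_n,F_n)$ and finite sets $C_n\subset G$ with the following properties. First,
$$F_0=\{0\},\quad 0\in C_{n+1},\quad \#C_{n+1}>1,\quad C_{n+1}\text{ is an }F_n\text{-packing},\quad F_n+C_{n+1}\subset F_{n+1}.\tag{1-1}$$
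Secondly, $B_n=\bigsqcup_{c\in C_{n+1}}T_cB_{n+1}$. Finally, the levels generate the $\sigma$-algebra, and for each $g\in G$ and a.e. $x$ there are $n$ and $f$ with $x\in T_fB_n$ and $f,f+g\in F_n$.

We write $[A]_n:=\bigsqcup_{a\in A}T_aB_n$ for $A\subset F_n$, and $X_n:=[F_n]_n$. Then $[A]_n=[A+C_{n,l}]_l$ for $l>n$, and $X_n\uparrow X$. An *$n$-step function* is a linear combination of the indicators of the levels $[f]_n$.

### 1.2. Spaces of parameters

Let $\mathcal P(G)$ be the set of sequences $\mathcal T=(C_n,F_n)$ satisfying (1-1) such that $(F_n)$ is a Følner sequence and
$$\sup_n\frac{\#F_n}{\#C_1\cdots\#C_n}<\infty.$$
Each $\mathcal T\in\mathcal P(G)$ determines, uniquely up to isomorphism, an ergodic probability preserving action $T^{\mathcal T}$ with towers as in §1.1. Every probability preserving rank-one action arises in this way [DaVi1, §1].

We regard $\mathcal P(G)$ as a Borel subspace of a product of countable discrete spaces. Let $\mathcal P_\square(\mathbb Z^d)$ be the subset where every $F_n$ is a *box*, i.e. a product of $d$ intervals.

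Representing the levels by intervals, we can realize $T^{\mathcal T}$ on $[0,1]$ in a Borel way in $\mathcal T$. Hence the isomorphism relation is an analytic subset of $\mathcal P(G)^2$.

A set is $\boldsymbol\Pi^0_3$ if it is a countable intersection of $F_\sigma$-sets. An analytic (respectively $\boldsymbol\Pi_3^0$) set is *complete* if every subset of $\mathbb N^{\mathbb N}$ of the same class is a continuous preimage of it. We use two standard examples [Ke, §§23.A, 27.A]:

- the set $\{\alpha\in\mathbb N^{\mathbb N}\mid\alpha(n)\to\infty\}$ is $\boldsymbol\Pi_3^0$-complete;
- the set of trees on $\mathbb N$ with an infinite branch is complete analytic.

### 1.3. Approximating towers

In this subsection the actions preserve a probability and need not be free.

**Definition 1.1.** An action *has approximating towers* if for every finite family of measurable sets and every $\epsilon>0$ there is a tower such that each set of the family is within $\epsilon$ in measure of a union of levels.

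Rank-one actions have approximating towers.

**Lemma 1.2.**

(i) *If $T$ has approximating towers then the commutant of its Koopman representation is commutative, i.e. $T$ has simple spectrum. In particular, the centralizer of $T$ is Abelian and each measure preserving map commuting with $T$ is invertible.*

(ii) *If finitely or countably many actions of groups $G_s$ have approximating towers, then so does the coordinatewise action of $\bigoplus_sG_s$ on the product space.*

(iii) *The $G$-actions on a fixed probability space that have approximating towers form a $G_\delta$-set in the weak topology.*

*Proof.* (i) Take towers that approximate better and better. The projections $P_n$ onto the cyclic spaces of the indicators of their bases tend strongly to the identity. A cyclic representation of an Abelian group has a commutative commutant. Hence, if $V,W$ commute with the Koopman representation, then $P_nVP_n$ and $P_nWP_n$ commute. In the limit, $VW=WV$. In particular, an isometry in the commutant is normal and therefore unitary.

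(ii) Take products of towers in finitely many coordinates.

(iii) Let $(B,F)$ be a tower for $T$. If $T'$ is close to $T$ then $B\setminus\bigcup_{f\ne f'\in F}T'_{f-f'}B$ is the base of a $T'$-tower of shape $F$ whose levels are close to the original ones. Thus approximating a given family with error less than $\epsilon$ is an open condition. Countably many families and values of $\epsilon$ suffice. ∎

The next lemma adapts an argument of Baxter [Ba] to general shapes.

**Lemma 1.3.** *Let $T$ be an ergodic transformation and let $\mathfrak F_1\subset\mathfrak F_2\subset\cdots$ be factors generating the whole $\sigma$-algebra. Suppose that each $T\restriction\mathfrak F_m$ has approximating towers whose shapes $F$ can be chosen with $\#(F\triangle(F+1))/\#F$ arbitrarily small. Then $T$ is isomorphic to $T^{\mathcal T}$ for some $\mathcal T\in\mathcal P(\mathbb Z)$. Moreover, $\mathcal T$ is obtained by a recursion whose $m$-th step uses only $T\restriction\mathfrak F_m$ and the previous steps.*

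*Proof.* Start with $B_0=X$ and $F_0=\{0\}$. At step $m$, fix a dense sequence $(P_{m,j})_j$ in $\mathfrak F_m$ and a number
$$0<\delta_m<2^{-m-1}\mu(B_{m-1})/\#F_{m-1}.$$
Choose a tower $(B_m,F_m)$ in $\mathfrak F_m$ that approximates $X$, $B_{m-1}$ and all $P_{i,j}$ with $i,j\le m$ to within $\delta_m$. We also require that $(F_{m-1}\cup\{1\})+c\not\subset F_m$ for fewer than $\delta_m\#F_m$ elements $c\in F_m$. In particular, $\mu(B_m)<\delta_m$. Let
$$C_m:=\{c\in F_m\mid F_{m-1}+c\subset F_m,\ \ \mu(T^cB_m\cap B_{m-1})>\mu(B_m)/2\}.$$
The majority rule gives the best approximation by a union of levels, so
$$\mu\Big(B_{m-1}\triangle\bigsqcup_{c\in C_m}T^cB_m\Big)<2\delta_m.\tag{1-2}$$
Hence $\#C_m>1$. For $f\in F_{m-1}$ and $c\in C_m$, more than half of $T^{f+c}B_m$ lies in $T^fB_{m-1}$. Thus $f+c$ determines $f$, and $C_m$ is an $F_{m-1}$-packing. Taking another level as the base, we arrange that $0\in C_m$.

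Since $\#F_n\,\#C_{n,m-1}\le\#F_{m-1}$, (1-2) shows that the sets $\bigsqcup_{c\in C_{n,m}}T^cB_m$ converge, as $m\to\infty$, to a set $B_n^\infty$ with
$$\#F_n\cdot\mu(B_n^\infty\triangle B_n)<2^{-n}.$$
The pairs $(B_n^\infty,F_n)$ are towers and $B^\infty_n=\bigsqcup_{c\in C_{n+1}}T^cB_{n+1}^\infty$. These towers approximate every measurable set, and their shapes are Følner. Hence they satisfy the conditions of §1.1. ∎

## 2. Weak closure theorem for nonsingular rank-one transformations

Let $T$ be a nonsingular transformation of rank one along $F_n=\{0,\dots,h_n-1\}$. Let $\mathcal M\cong L^1(\mu)$ be the space of finite signed measures that are absolutely continuous with respect to $\mu$, with the total variation norm. An invertible nonsingular transformation $S$ acts isometrically on $\mathcal M$ by $S\xi:=\xi\circ S^{-1}$, and $S(1_A\xi)=1_{SA}S\xi$. The *weak topology* on the group of such transformations is the strong operator topology of this action. It is a Polish group topology.

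Fix $S$ commuting with $T$. The following objects depend on $n$, which we mostly omit from the notation. Let $\beta_u$ be the normalized restriction of $\mu$ to $[u]_n$. By the definition of a tower, $T^k\beta_u=\beta_{u+k}$ whenever $u,u+k\in F_n$. The contractions
$$E_n\xi:=\sum_{u\in F_n}\xi([u]_n)\beta_u$$
tend strongly to the identity. For $|k|<h_n$, let
$$D_k:=[F_n\cap(F_n-k)]_n,\qquad Z_k:=\bigsqcup_{u\in F_n\cap(F_n-k)}[u]_n\cap S^{-1}[u+k]_n.$$
Then $T^kD_k=D_{-k}$, and the sets $Z_k$ partition $X_n\cap S^{-1}X_n$. Since $S$ commutes with $T$, the numbers
$$w_k:=\beta_u(Z_k),\qquad w_k':=\beta_{u+k}(SZ_k)$$
do not depend on $u\in F_n\cap(F_n-k)$.

**Lemma 2.1.** *For each $\xi\in\mathcal M$,*
$$\sum_k\big\|1_{D_{-k}}(w_kT^k\xi-w'_kS\xi)\big\|\le2\|\xi-E_n\xi\|+2\|S\xi-E_nS\xi\|.$$

*Proof.* Define three linear maps from $\mathcal M$ to the $\ell^1$-sum of copies of $\mathcal M$:
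$$\Phi\xi:=\big(E_nS(1_{Z_k}\xi)\big)_k,\qquad\Phi_1\xi:=\big(w_kT^k(1_{D_k}\xi)\big)_k,\qquad\Phi_2\xi:=\big(w'_k1_{D_{-k}}S\xi\big)_k.$$
The sets $Z_k$ are disjoint, so $\sum_kw_k1_{D_k}\le1$ and $\sum_kw_k'1_{D_{-k}}\le1$. Hence all three maps are contractions.

If $u+k\in F_n$, the measure $S(1_{Z_k}\beta_u)$ has mass $w_k$ and is carried by $[u+k]_n$. Otherwise it vanishes. Thus $\Phi\beta_u=\Phi_1\beta_u$. Similarly, $E_n(1_{SZ_k}\beta_u)=w'_k1_{D_{-k}}\beta_u$, which means that $\Phi S^{-1}\beta_u=\Phi_2S^{-1}\beta_u$. Therefore $\Phi-\Phi_1$ vanishes at $E_n\xi$ and $\Phi-\Phi_2$ vanishes at $S^{-1}E_nS\xi$. The required bound on $\|\Phi_1\xi-\Phi_2\xi\|$ follows. ∎

**Theorem 2.2.** *$S$ belongs to the weak closure of $\{T^k\mid k\in\mathbb Z\}$.*

*Proof.* Fix $\epsilon>0$ and a finite set $\Xi\subset\mathcal M$ of probabilities. Call $k$ *good* if $w_k'>0$ and, with $\lambda_k:=w_k/w'_k$,
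$$\|1_{D_{-k}}(\lambda_kT^k\xi-S\xi)\|\le\epsilon\quad\text{for all }\xi\in\Xi\cup S\Xi.\tag{2-1}$$
By Lemma 2.1, the sum of $w'_k$ over the remaining, *bad*, $k$ tends to $0$ as $n\to\infty$. For each probability $\xi\in\mathcal M$ we have $(E_n\xi)(SZ_k)\le w'_k$. Hence
$$\xi\Big(\bigcup_{k\text{ bad}}SZ_k\Big)\le\sum_{k\text{ bad}}w'_k+\|\xi-E_n\xi\|\to0.$$
Let $Z:=\bigcup_{k\text{ good}}Z_k$. Applying the last estimate to $S\xi$, we obtain that $\xi(Z)\to1$ for every probability $\xi\in\mathcal M$.

For large $n$, choose a good $k$ with the least possible $|k|$, and let
$$D:=D_k\cup S^{-1}D_k,\qquad D':=T^kD=D_{-k}\cup S^{-1}D_{-k}.$$
If $x\in Z$ then the numbers of the levels containing $x$ and $Sx$ differ by at least $|k|$. Each of the sets $X_n\setminus D_k$ and $X_n\setminus D_{-k}$ consists of $|k|$ consecutive levels, so neither contains both $x$ and $Sx$. Hence
$$Z\subset D\cap D'.\tag{2-2}$$

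Let $\xi\in\Xi$. Write (2-1) for $S\xi$ and apply the isometry $S^{-1}$. This gives
$$\|1_{S^{-1}D_{-k}}(\lambda_kT^k\xi-S\xi)\|\le\epsilon.$$
Together with (2-1) for $\xi$, it yields
$$\|\lambda_kT^k(1_D\xi)-1_{D'}S\xi\|\le2\epsilon.$$
By (2-2), $\xi(D)\to1$ and $(S\xi)(D')\to1$. Comparing total masses, we find that $|\lambda_k-1|\le2\epsilon+o(1)$. Therefore $\|T^k\xi-S\xi\|\le4\epsilon+o(1)$ for all $\xi\in\Xi$. Since the probabilities span $\mathcal M$, the theorem follows. ∎

In particular, either $T$ is rigid or it commutes only with its powers.

The parameters of a nonsingular transformation of rank one along intervals are the sets $C_n,F_n$ together with the measures of the levels. The cutting-and-stacking of [DaVi1, §1.6], followed by a change of variable, assigns to parameters $\mathcal T$ a nonsingular transformation $T^{\mathcal T}$ of $[0,1]$ in a Borel way.

**Corollary 2.3.** *The set of pairs $(\mathcal T,\mathcal T')$ of such parameters for which $T^{\mathcal T}$ and $T^{\mathcal T'}$ are conjugate by a nonsingular isomorphism is Borel.*

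*Proof.* There is a Borel function $\sigma$ that selects a point from each nonempty closed subset of the Polish group of nonsingular transformations [Ke, 12.13]. Consider the Borel set of triples $(\mathcal T,\mathcal T',S)$ such that
$$ST^{\mathcal T}S^{-1}=T^{\mathcal T'}\quad\text{and}\quad S=\sigma\Big(\overline{\{S(T^{\mathcal T})^k\mid k\in\mathbb Z\}}\Big).$$
By Theorem 2.2, the closure here is the set of all conjugacies from $T^{\mathcal T}$ to $T^{\mathcal T'}$. Hence each isomorphic pair occurs in exactly one triple. An injective Borel image of a Borel set is Borel [Ke, 15.1]. ∎

## 3. Classification of rank-one actions along boxes

In this section $G=\mathbb Z^d$, and $(X',\mu',T')$ is the action determined by $(C'_n,F'_n)\in\mathcal P_\square(\mathbb Z^d)$. Unions of its levels are denoted by $[A]_n'$.

### 3.1. Approximate factors are factors

For measurable $\psi,\psi':X'\to[0,1]$, let
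$$\operatorname{dist}(\psi,\psi'):=\inf_{g\in G}\|\psi-\psi'\circ T'_g\|_1.$$
This is a pseudometric.

**Lemma 3.1.** *Let $M\in\mathbb N$ and $N:=M^d+1$. Let $\psi_1,\dots,\psi_N:X'\to[0,1]$, and let $\lambda$ be an $N$-fold self-joining of $T'$ with $\int|\psi_i(x_i)-\psi_j(x_j)|\,d\lambda\le\delta$ for all $i,j$. Then $\operatorname{dist}(\psi_i,\psi_j)\le d/M+N^2\delta$ for some $i\ne j$.*

*Proof.* Choose $n$-step functions $\psi_i^n$ with values in $[0,1]$ that tend to $\psi_i$ in $L^1$. Call $k\in G$ *short* if each of its coordinates is, in absolute value, at most $1/M$ times the corresponding side of $F'_n$. For short $k$, the set $D_k:=[F'_n\cap(F'_n-k)]'_n$ has measure at least $(1-d/M)\mu'(X_n')$.

Among any $N$ points of $F'_n$, two have a short difference. Hence for large $n$ there are $i\ne j$ such that, with $\lambda$-probability at least $N^{-2}$, the points $x_i$ and $x_j$ lie in levels with a short difference. By invariance of $\lambda$, the number
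$$w_k:=\lambda\big(x_i\in[u]'_n,\ x_j\in[u+k]'_n\big)/\mu'([0]'_n)$$
does not depend on $u\in F'_n\cap(F'_n-k)$. We have
$$\sum_{k\text{ short}}w_k\ge N^{-2},\qquad\sum_kw_k\int_{D_k}|\psi^n_i-\psi_j^n\circ T'_k|\,d\mu'\le\delta+o(1).$$
So for some short $k$ the integral over $D_k$ is at most $N^2\delta+o(1)$. The complement of $D_k$ contributes at most $d/M+o(1)$. Let $n\to\infty$ along a subsequence on which $(i,j)$ is constant. ∎

**Proposition 3.2.** *Let $(X,\mu,T)$ be a probability preserving $G$-action and let $\phi:X\to[0,1]$ be a Borel injection. Suppose that there are joinings $\lambda_i$ of $T$ and $T'$ and functions $\psi_i:X'\to[0,1]$ with*
$$\delta_i:=\int|\phi(x)-\psi_i(x')|\,d\lambda_i\to0.$$
*Then $T$ is a factor of $T'$.*

*Proof.* Join any $N$ of the $\lambda_i$ relatively independently over $X$. This gives a self-joining of $T'$ under which the mean of $|\psi_i(x_i)-\psi_j(x_j)|$ is at most $\delta_i+\delta_j$. By Lemma 3.1, every subsequence of $(\psi_i)$ contains two terms at arbitrarily small distance. Hence $(\psi_i)$ is totally bounded for $\operatorname{dist}$.

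Passing to a subsequence, we may assume that $\operatorname{dist}(\psi_i,\psi_{i+1})<2^{-i}$. Choose $g_i\in G$ successively so that $\psi_i\circ T'_{g_i}$ converges in $L^1$ to some $\psi$. As $G$ is Abelian, the image of $\lambda_i$ under $\mathrm{Id}\times T'_{-g_i}$ is again a joining. Let $\lambda$ be a limit point of these images in the compact space of joinings. Then $\phi(x)=\psi(x')$ for $\lambda$-a.e. $(x,x')$. Thus $\lambda$ is carried by the graph of $\phi^{-1}\circ\psi$, which is therefore a factor map. ∎

### 3.2. A criterion in terms of the parameters

**Theorem 3.3.** *Let $(X,\mu,T)$ be determined by $(C_n,F_n)\in\mathcal P(\mathbb Z^d)$. Then $T$ is a factor of $T'$ if and only if condition $(*)$ of Theorem B holds.*

*Proof.* Let $\pi:X'\to X$ be a factor map. Given $n$ and $\epsilon$, choose $m\geq n$ and a nonempty $A\subset F'_m$ such that the set $W:=\pi^{-1}B_n\,\triangle\,[A]'_m$ has measure at most $\epsilon\mu'([A]'_m)$. Let $l>m$. Averaging over $[0]'_l$, we find a typical point $x'\in[0]'_l$ with
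$$\#\{u\in F'_l\mid T'_ux'\in W\}\le\epsilon\,\#(A+C'_{m,l}).$$
The set $L:=\{a\in G\mid T_a\pi(x')\in B_l\}$ is an $F_l$-packing, and $T_u\pi(x')\in B_n$ exactly when $u\in C_{n,l}+L$. Hence $L\cap(F'_l-F_l)$ is as required in $(*)$.

Conversely, assume $(*)$. Fix $n$ and $\epsilon<1$, and take the corresponding $m$, $A$ and packings $L_l$. For an $l$-step function $\varphi$ on $X$, define an $l$-step function $J_l\varphi$ on $X'$ as follows. On a level $[u+a]'_l$ with $u\in F_l$ and $a\in L_l$, it takes the value of $\varphi$ on $[u]_l$. Elsewhere it vanishes. The map $J_l$ is linear and positive and does not increase the supremum norm. Along a subsequence, $J_l\varphi$ converges weakly in $L^2$ to some $J\varphi$ for every step function $\varphi$.

Since $(F'_l)$ is Følner,
$$J1_{[f]_r}=(J1_{[0]_r})\circ T'_{-f}\qquad\text{for all }r\ge0\text{ and }f\in F_r.\tag{3-1}$$
As $[0]_r=[C_{r+1}]_{r+1}$, it follows that $\int J\varphi\,d\mu'=t\int\varphi\,d\mu$ for a constant $t\in[0,1]$. So $J$ extends to a positive operator from $L^1(\mu)$ to $L^1(\mu')$. For fixed $g$, the indicators of the levels $[f]_r$ with $f+g\in F_r$ span a dense subspace. Hence (3-1) shows that $J$ intertwines the two actions. By ergodicity, $J1=t$.

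Put $A':=[A]'_m$. Condition $(*)$ says that $\|J_l1_{B_n}-1_{A'}\|_1\le\epsilon\mu'(A')$. In the limit,
$$\int_{X'\setminus A'}J1_{B_n}\,d\mu'+\int_{A'}(1-J1_{B_n})\,d\mu'\le\epsilon\mu'(A').\tag{3-2}$$
Since $\epsilon<1$, we have $t>0$. Thus $t^{-1}J$ is the Markov operator of a joining $\lambda$. The left-hand side of (3-2) equals
$$t\int|1_{B_n}(x)-1_{A'}(x')|\,d\lambda+(1-t)\mu'(A'),$$
so this integral is at most $\epsilon$. Consequently, each $n$-step function on $X$ with values in $[0,1]$ is within $\epsilon\,\#F_n$, in $L^1(\lambda)$, of a $[0,1]$-valued function on $X'$. As $n$ and $\epsilon$ are arbitrary, Proposition 3.2 applies. ∎

**Theorem 3.4.** *Two elements of $\mathcal P_\square(\mathbb Z^d)$ determine isomorphic actions if and only if $(*)$ holds in both directions. The set of such pairs is a complete $\boldsymbol\Pi_3^0$-subset of $\mathcal P_\square(\mathbb Z^d)^2$.*

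*Proof.* The first claim follows from Theorem 3.3 and Lemma 1.2(i). For fixed $n,\epsilon,m,A,l$, the requirement in $(*)$ involves finitely many parameters and so is clopen. Hence the relation is $\boldsymbol\Pi_3^0$.

To prove completeness, first let $d=1$. Given a sequence $\alpha=(\alpha(n))_{n\ge0}$ of natural numbers, put
$$b(n):=1+\max\{j<n\mid\alpha(j)<\alpha(n)\},$$
with $b(n):=0$ if there is no such $j$. Then $b(n)\le n$. Let $h_n:=2^{n(n+1)}$, $r_n:=h_{n+1}/h_n$, $F_n:=\{0,\dots,h_n-1\}$ and
$$C_{n+1}:=\{ih_n\mid0\le i<r_n/2-1\}\cup\{ih_n+h_{b(n)}\mid r_n/2\le i<r_n-1\}.$$
These parameters belong to $\mathcal P_\square(\mathbb Z)$ and depend continuously on $\alpha$. We claim that the associated transformation $T$ is isomorphic to the 2-adic odometer if and only if $\alpha(n)\to\infty$.

Suppose that $\alpha(n)\to\infty$. For large $v$, let $n-1$ be the last index at which $\alpha\le v$. Then $b(l)\ge n$, and so $C_{l+1}\subset h_n\mathbb Z$, for all $l\ge n$. Hence the level number modulo $h_n$ defines a cyclic factor whose atoms meet $X_n$ in the levels $[u]_n$. This happens for infinitely many $n$. These factors generate the $\sigma$-algebra, so $T$ is the 2-adic odometer.

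Suppose that $v:=\liminf\alpha(n)<\infty$. Then $b$ is bounded on the infinite set $\{l\mid\alpha(l)=v\}$, so it takes some value $b_0$ infinitely often. Let $\zeta:=\exp(\pi i/h_{b_0})$ and let $f\in L^2(\mu)$ satisfy $f\circ T=\zeta f$. If $l>b_0$ and $b(l)=b_0$ then $\sum_{c\in C_{l+1}}\zeta^c=0$. Hence $f$ has integral zero over every level of the $l$-th tower. Thus $f=0$, whereas $\zeta$ is an eigenvalue of the 2-adic odometer. The claim is proved.

For $d>1$, take the coordinatewise product with a fixed $\mathbb Z^{d-1}$-action of rank one along boxes. The original $\mathbb Z$-action is recovered as the factor of $\mathbb Z^{d-1}$-invariant sets. ∎

## 4. Anti-classification of rank-one actions along arbitrary shapes

We write $\mathbb Z_q:=\mathbb Z/q\mathbb Z$ and $E:=\bigoplus_{\mathbb N}\mathbb Z_2$.

### 4.1. An action with a large countable centralizer

**Proposition 4.1.** *There are an infinite locally finite Abelian group $H$ and a free probability preserving action $S$ of $\Lambda:=H\oplus E$ on a space $(Z,\eta)$ such that $S\restriction H$ has approximating towers and the centralizer of $S\restriction H$ is $\{S_a\mid a\in\Lambda\}$.*

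*Proof.* We construct finite groups $\Lambda_n=H_n\oplus E_n$, where $H_0:=\mathbb Z_2$ and $E_n:=\mathbb Z_2^n$. Let $\Omega_n:=\mathbb Z_4^n$, let $\beta:\Omega_n\to E_n$ be reduction mod 2, and let $Q_n:=\{0,1\}^n\subset\Omega_n$. Then $Q_n$ is a cross-section for $\ker\beta=2\Omega_n$, and
$$\#(Q_n\cap(Q_n+v))\le\#Q_n/2\quad\text{for each nonzero }v\in\Omega_n.\tag{4-1}$$
For an integer $N_n$ to be chosen below, put
$$H_{n+1}:=H_n\oplus\Omega_n\oplus\Omega_n\oplus\mathbb Z_2\oplus\mathbb Z_2^{N_n},\qquad E_{n+1}=E_n\oplus\mathbb Z_2.$$
Thus $\Lambda_{n+1}=\Lambda_n\oplus U_n$, where $U_n$ consists of the new coordinates $u=(v_1,v_2,\tau,w,e)$ in the order listed. Partition $U_n$ into *strips* of equal size and of two types:
$$\Omega_n\times(Q_n+p)\times\{(0,w,e)\}\quad\text{and}\quad(Q_n+p)\times\Omega_n\times\{(1,w,e)\},\qquad p\in2\Omega_n.$$
We will choose a function $\psi_n:U_n\to\Lambda_n$ that is constant on each strip. Given $\psi_n$, define
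$$\phi_n(u):=\beta(v_1)+\beta(v_2)+\psi_n(u),\qquad\pi_n:\Lambda_{n+1}\ni(a,u)\mapsto a+\phi_n(u)\in\Lambda_n.$$
The map $\pi_n$ commutes with translations by $\Lambda_n$ and carries the uniform measure to the uniform measure. Let $(Z,\eta)$ be the projective limit, with points $z=(z_n)_{n\ge0}$, and let $H:=\bigcup_nH_n$. For $a\in\Lambda_n$, the rule $(S_az)_m:=z_m+a$, $m\ge n$, defines a free measure preserving action of $\Lambda=\bigcup_n\Lambda_n$.

*Claim A. For any choice of the $\psi_n$, the action $S\restriction H$ has approximating towers.*

Let $F:=H_n\times Q_n\times Q_n\times\{(0,0)\}\subset H_{n+1}$. Fix $\gamma\in E_n$ and a strip $\Sigma$ of the first type, with parameter $p$. Consider the points $b\in(H_n+\gamma)\times\Sigma$ with $v_2=p$ and $\pi_n(b)=0$. The equation $\pi_n(b)=0$ prescribes the $H_n$-coordinate of $b$ and says that $v_1$ runs over one coset of $2\Omega_n$. Hence the sets $F+b$ partition $(H_n+\gamma)\times\Sigma$. Since $\psi_n$ is constant on $\Sigma$,
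$$\pi_n(f+b)=h+\beta(q_1)+\beta(q_2)\quad\text{for }f=(h,q_1,q_2,0,0)\in F.$$
The same holds for strips of the second type, with $v_1$ and $v_2$ interchanged.

Let $B$ be the set of $z$ such that $z_{n+1}$ is one of the points $b$, for some $\gamma$ and $\Sigma$. Then $(B,F)$ is a tower that fills $Z$, and $z_n$ is constant on each of its levels. This proves Claim A.

*Claim B. One can choose $N_n$ and $\psi_n$ so that $\rho(a):=\eta\{z\mid(S_az)_0\ne z_0\}\ge1/10$ for all nonzero $a\in\Lambda$.*

The restriction of $\rho$ to $\Lambda_n$ depends only on $\psi_0,\dots,\psi_{n-1}$. Its mean over $\Lambda_n$ is $1/2$, because $z_n$ and $z_n+a$ are independent when $a$ is uniform in $\Lambda_n$. The required bound is obvious on $\Lambda_0$. Suppose that it holds on $\Lambda_n$. The $U_n$-coordinate of $z_{n+1}$ is independent of $z_n$. Therefore, for $(a,v)\in\Lambda_n\oplus U_n$,
$$\rho(a,v)=\frac1{\#U_n}\sum_{u\in U_n}\rho\big(a+\phi_n(u+v)-\phi_n(u)\big).\tag{4-2}$$

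Let $v\ne0$. Then $u$ and $u+v$ lie in different strips for at least a quarter of all $u$. Indeed, if one of the last three coordinates of $v$ is nonzero, this is true for all $u$. Otherwise, by (4-1), it is true for at least half of the points in the strips of one of the two types.

Choose the values of $\psi_n$ on the strips independently and uniformly in $\Lambda_n$. The expectation of (4-2) is then at least $1/8$. If there are $M$ strips, changing one value changes (4-2) by at most $2/M$. By the bounded differences inequality [Mc], the probability that $\rho(a,v)<1/10$ is at most $\exp(-M/3200)$. There are fewer than $8^nM\,\#\Lambda_n$ pairs $(a,v)$ with $v\neq0$, and $M\to\infty$ as $N_n\to\infty$. So a suitable $\psi_n$ exists when $N_n$ is large. This proves Claim B.

By Claim B, $\{S_a\mid a\in\Lambda\}$ is a discrete, and hence closed, subgroup in the weak topology. Let $R$ belong to the centralizer of $S\restriction H$. By Claim A and Lemma 1.2(i), $R$ commutes with all $S_a$, $a\in\Lambda$. Hence $k_n(z):=(Rz)_n-z_n$ is $\Lambda_n$-invariant, and so it is independent of $z_n$.

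Given $f\in L^1(\eta)$, let $f_n$ and $f_n'$ be the conditional expectations of $f$ and $f\circ R$ with respect to $z_n$. Then
$$\sum_{a\in\Lambda_n}\eta\{k_n=a\}\,\|f_n\circ S_a-f'_n\|_1=\|f_n\circ R-f'_n\|_1\to0.$$
Summing this over any finite family of functions $f$, we see that $R$ is a weak limit of transformations $S_a$. Hence $R$ is one of them. ∎

We note that $S\restriction H$ is ergodic, because its spectrum is simple.

### 4.2. Trees and two-point extensions

Let $(X,\mu):=(Z,\eta)^{\mathbb N}$ with the coordinatewise action of $\Gamma:=\bigoplus_{s\ge1}H$. By Lemma 1.2(ii), this action has approximating towers. The $\sigma$-algebra of the $s$-th coordinate consists of the sets invariant under all the other summands of $\Gamma$. It is therefore preserved by the centralizer. By Proposition 4.1, the centralizer is $\Lambda^{\mathbb N}$, acting coordinatewise.

Index the standard basis of $E$ in the $s$-th copy of $\Lambda$ by $\mathbb N^s$. For a word $\sigma\in\mathbb N^s$, $s\geq1$, let $e_\sigma:\Lambda^{\mathbb N}\to\mathbb Z_2$ be the corresponding coordinate. For given $R\in\Lambda^{\mathbb N}$ and $s$, only finitely many of the values $e_\sigma(R)$, $\sigma\in\mathbb N^s$, are nonzero. So the homomorphisms
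$$\chi_0:=\sum_{i\in\mathbb N}e_{(i)},\qquad\theta_\sigma:=e_\sigma+\sum_{i\in\mathbb N}e_{\sigma i}$$
are well defined. Enumerate all the $\theta_\sigma$ and $e_\sigma$ as $\chi_1,\chi_2,\dots$.

All index sets $J\subset\{0,1,2,\dots\}$ below contain $0$. Call $J$ *solvable* if there is $R\in\Lambda^{\mathbb N}$ with
$$\chi_0(R)=1\quad\text{and}\quad\chi_j(R)=0\ \text{ for all }j\in J\setminus\{0\}.\tag{4-3}$$
For a tree $\mathfrak t$ on $\mathbb N$, let $J(\mathfrak t)$ consist of $0$, the indices of all $\theta_\sigma$, and the indices of those $e_\sigma$ for which $\sigma\notin\mathfrak t$.

**Lemma 4.2.** *Every finite $J$ is solvable. The set $J(\mathfrak t)$ is solvable if and only if $\mathfrak t$ has an infinite branch.*

*Proof.* Given an infinite word, choose $R$ with $e_\sigma(R)=1$ exactly for its nonempty prefixes $\sigma$. Then $\chi_0(R)=1$ and all $\theta_\sigma(R)$ vanish. A word with a sufficiently large first letter solves a given finite $J$, and a branch of $\mathfrak t$ solves $J(\mathfrak t)$.

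Conversely, let $R$ solve $J(\mathfrak t)$. Then $e_\sigma(R)=1$ for some word $\sigma$ of length one. Whenever $e_\sigma(R)=1$, we have $\sigma\in\mathfrak t$ and $e_{\sigma i}(R)=1$ for some $i$. This produces a branch. ∎

Each $\chi_j$ depends only on the first $s_j$ coordinates, for some $s_j$. Let $K_j$ be its kernel in $\Lambda^{s_j}$. Then $K_j\supset H^{s_j}$. Let $\mathcal C_j$ be the space of cocycles $c:K_j\times Z^{s_j}\to\mathbb Z_2$, i.e. measurable maps with
$$c(a+b,x)=c(a,bx)+c(b,x).$$
It is Polish under convergence in measure of each $c(a,\cdot)$. Through the coordinate projections, we also regard each $c\in\mathcal C_j$ as a cocycle on $X$ of the group $\ker\chi_j\supset\Gamma$.

Let $G:=\Gamma\oplus\bigoplus_{j\ge0}\mathbb Z_2$. A sequence $(c_j)\in\prod_j\mathcal C_j$ and a set $J$ define an ergodic $G$-action $A^J$ on $X\times\mathbb Z_2^J$:
$$A^J_{(g,t)}(x,y):=\big(gx,\ (y_j+t_j+c_j(g,x))_{j\in J}\big).$$
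Fix $R_0\in\Lambda^{\mathbb N}$ with $\chi_0(R_0)=1$. Define $\widetilde A^J$ by the same formula, with $c_0(g,x)$ replaced by $c_0(g,R_0x)$.

**Lemma 4.3.** *There is a sequence $(c_j)$ such that*

(i) *$A^J$ has approximating towers for every finite $J$;*

(ii) *for all $j$ and $R\in\Lambda^{\mathbb N}$, the $\Gamma$-cocycle $c_j(g,Rx)+c_j(g,x)$ is a coboundary if and only if $\chi_j(R)=0$.*

*Proof.* We show that both properties are generic in $\prod_j\mathcal C_j$.

(i) The group $K_j$ is locally finite and acts freely, and every cocycle of a free action of a finite group is a coboundary. Hence the coboundaries are dense in $\mathcal C_j$. If $c_j$ is a coboundary for each $j\in J$, then $A^J$ is isomorphic to the coordinatewise product of the $\Gamma$-action on $X$ and the translation action on the finite group $\mathbb Z_2^J$. By Lemma 1.2(ii), it has approximating towers. Since $A^J$ depends continuously on $(c_j)$, Lemma 1.2(iii) shows that (i) holds on a dense $G_\delta$.

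(ii) If $\chi_j(R)=0$ then the cocycle identity gives
$$c_j(g,Rx)+c_j(g,x)=c_j(R,gx)+c_j(R,x),$$
which is a coboundary. Now let $\chi_j(R)=1$. Only the first $s_j$ coordinates of $R$ matter, so we may assume that $R$ lies in the countable group $\Lambda^{s_j}$. For a measurable $v:X\to\mathbb Z_2$, let $\mathcal N_v$ be the closed set of all $c\in\mathcal C_j$ such that
$$\mu\{x\mid c(g,Rx)+c(g,x)\ne v(gx)+v(x)\}\le1/5\quad\text{for all }g\in\Gamma.$$
If $c(g,Rx)+c(g,x)$ is a coboundary then $c\in\mathcal N_v$ for some $v$ from a fixed countable dense family. It remains to show that $\mathcal N_v$ has empty interior.

Take $c\in\mathcal N_v$ and a finite subgroup $L\subset K_j$, and choose $g\in H^{s_j}\setminus L$. The elements $0,g,R,R+g$ lie in distinct $L$-cosets. Choose $n$ such that $\Lambda_n^{s_j}$ contains $L$, $g$ and $R$. A function $\Lambda_n^{s_j}/L\to\mathbb Z_2$ defines, through the coordinates $z_n$, an $L$-invariant function $u$ on $Z^{s_j}$. Averaging over all such functions, we find one for which
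$$u(x)+u(gx)+u(Rx)+u(gRx)=1$$
on a set of measure at least $1/2$. The cocycle $c(a,x)+u(ax)+u(x)$ agrees with $c$ for $a\in L$. It does not belong to $\mathcal N_v$, because $1/2-1/5>1/5$. As $L$ is arbitrary, $c$ is not an interior point of $\mathcal N_v$. ∎

We fix such a sequence $(c_j)$. It does not depend on any tree.

**Proposition 4.4.** *The actions $A^J$ and $\widetilde A^J$ are isomorphic if and only if $J$ is solvable.*

*Proof.* An isomorphism commutes with the finitely supported translations of $\mathbb Z_2^J$. The functions invariant under these translations are exactly the functions of $x$. Hence the isomorphism has the form
$$(x,y)\mapsto\big(Rx,(y_j+u_j(x))_{j\in J}\big),$$
where $R$ is in the centralizer $\Lambda^{\mathbb N}$ of the $\Gamma$-action. A map of this form intertwines $A^J$ with $\widetilde A^J$ if and only if, for all $g\in\Gamma$,
$$\begin{aligned}c_0(g,R_0Rx)+c_0(g,x)&=u_0(gx)+u_0(x),\\ c_j(g,Rx)+c_j(g,x)&=u_j(gx)+u_j(x),\qquad j\in J\setminus\{0\}.\end{aligned}$$
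By Lemma 4.3(ii), such functions $u_j$ exist if and only if $R$ satisfies (4-3). ∎

### 4.3. Skew products over an odometer

Let $(g_n)_{n\ge1}$ list each element of $G$ infinitely often. Let $O$ be the odometer on $Y:=\prod_{n\ge1}\{0,\dots,2^n-1\}$ with Haar measure. Put $q_n:=2^{n(n-1)/2}$, so that $O^{q_n}$ adds $1$, with carry, to the $n$-th digit. If $y,y'\in Y$ differ in finitely many digits, let
$$\omega(y,y'):=\sum_n(y'_n-y_n)g_n\in G.$$
For a probability preserving $G$-action $A$ on a space $W$, define a transformation $A^\sharp$ of $Y\times W$ by
$$A^\sharp(y,w):=(Oy,A_{\omega(y,Oy)}w).$$
Then $(A^\sharp)^k(y,w)=(O^ky,A_{\omega(y,O^ky)}w)$ almost everywhere. A factor map between $G$-actions induces one between the corresponding transformations.

**Proposition 4.5.**

(i) *Ergodic $G$-actions $A$ and $\widetilde A$ are isomorphic if and only if $A^\sharp$ and $\widetilde A^\sharp$ are isomorphic. These transformations are ergodic.*

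(ii) *If $A$ has approximating towers then so does $A^\sharp$, and their shapes $F$ can be chosen with $\#(F\triangle(F+1))/\#F$ arbitrarily small.*

*Proof.* (i) Along the indices $n$ with $g_n=g$, the powers $(A^\sharp)^{q_n}$ converge weakly to $\mathrm{Id}\times A_g$. Hence an $A^\sharp$-invariant function depends only on $y$, and so it is constant. Also, an isomorphism of $A^\sharp$ with $\widetilde A^\sharp$ intertwines the $G$-actions $\mathrm{Id}\times A$ and $\mathrm{Id}\times\widetilde A$. Their ergodic components are copies of $A$ and of $\widetilde A$ respectively. So $A$ and $\widetilde A$ are isomorphic. The converse is obvious.

(ii) Fix $n$ and a tower $(B,F)$ for $A$. For $0\le i<q_{n+1}$, let $Y_i$ be the cylinder whose first $n$ digits $i_1,\dots,i_n$ satisfy $i=\sum_li_lq_l$, and let $a(i):=\sum_li_lg_l$. Choose indices $n(f)>n$ with $g_{n(f)}=f$, $f\in F$. Put
$$Y_*:=\{y\in Y_0\mid y_l\ne2^l-1\text{ for all }l>n\}.$$
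For $0\le i<q_{n+1}$ and $f\in F$, adding $i+q_{n(f)}$ to a point of $Y_*$ causes no carry. Hence
$$(A^\sharp)^{i+q_{n(f)}}(Y_*\times B)\subset Y_i\times A_{a(i)+f}B,$$
and the left-hand side fills at least $1-2^{-n}$ of the right-hand side. The sets on the right are pairwise disjoint. We have thus obtained a tower for $A^\sharp$ whose shape is a disjoint union of intervals of length $q_{n+1}$.

Given finitely many sets $P\subset W$, choose $(B,F)$ to approximate all the sets $A_{-a(i)}P$ within $\epsilon$. The new tower then approximates $Y'\times P$ within $\epsilon+2^{-n}$ for every union $Y'$ of cylinders $Y_i$. As $n$ can be arbitrarily large and $\epsilon$ arbitrarily small, (ii) follows. ∎

### 4.4. The main theorem

**Theorem 4.6.** *There is a continuous map $\mathfrak t\mapsto(\mathcal T_{\mathfrak t},\widetilde{\mathcal T}_{\mathfrak t})$ from the space of trees on $\mathbb N$ to $\mathcal P(\mathbb Z^d)^2$ such that the two associated actions*

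- *are spectrally isomorphic for every $\mathfrak t$, and*
- *are isomorphic if and only if $\mathfrak t$ has an infinite branch.*

*Hence the isomorphism relation on $\mathcal P(\mathbb Z^d)$ is complete analytic.*

*Proof.* Let $d=1$. Put $T:=(A^{J(\mathfrak t)})^\sharp$ and $\widetilde T:=(\widetilde A^{J(\mathfrak t)})^\sharp$. By Lemma 4.2 and Propositions 4.4 and 4.5(i), these transformations are isomorphic if and only if $\mathfrak t$ has an infinite branch.

Let $J_m:=J(\mathfrak t)\cap\{0,\dots,m\}$. Then $T$ is generated by the increasing sequence of factors $(A^{J_m})^\sharp$, and $\widetilde T$ by the factors $(\widetilde A^{J_m})^\sharp$. Since $J_m$ is finite, it is solvable, and so the two $m$-th factors are isomorphic. By Lemma 4.3(i) and Proposition 4.5(ii), they satisfy the hypothesis of Lemma 1.3. That lemma provides parameters $\mathcal T_{\mathfrak t}$ and $\widetilde{\mathcal T}_{\mathfrak t}$ in $\mathcal P(\mathbb Z)$ for $T$ and $\widetilde T$.

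The first $m$ factors of $T$ and of $\widetilde T$ are determined by the finite set $J_m$. Fix the choices at the $m$-th step of Lemma 1.3 once for each possible value of $J_m$. Since $J_m$ is a locally constant function of $\mathfrak t$, the parameters are then continuous in $\mathfrak t$.

Both $T$ and $\widetilde T$ have simple spectrum by Lemma 1.2(i). Their maximal spectral types are the suprema of those of their $m$-th factors, and therefore coincide. Hence $T$ and $\widetilde T$ are spectrally isomorphic.

For $d>1$, take products with a fixed rank-one $\mathbb Z^{d-1}$-action, as in the proof of Theorem 3.4. The last claim follows from §1.2. ∎

**Remark 4.7.** A factor map between spectrally isomorphic actions with simple spectrum is invertible. Hence the relation "is a factor of" on $\mathcal P(\mathbb Z^d)$ is complete analytic as well. In particular, Theorem 3.3 fails if the assumption on the shapes of $T'$ is dropped.

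## 5. Comments on earlier papers

1. **On [Ki] and [JaRuRy].** Choosing an extremal shift of the tower, and enlarging the set where it approximates $S$ by a translate of that set under $S$, are ideas from the probability preserving theory. See [Ki] and Ryzhikov's joining proof, presented in [JaRuRy]. In the nonsingular case the approximation carries a scalar $\lambda_k$, on which there is no a priori bound. The two-sided inclusion (2-2) forces it to be close to $1$.

2. **On [FoRuWe].** The deduction of Borelness from a weak closure theorem is due to that paper. So is the coding of trees by groups of involutions, which underlies Lemma 4.2. There the groups are realized by a symbolic construction. Here they are realized by generic cocycles over one fixed action, which allows us to retain rank one.

3. **On [DoKw] and [DoSe].** These papers discovered that rank-one $\mathbb Z^2$-actions can violate King's theorems. Proposition 4.1 is an infinite-index version of this phenomenon. The random choice in its Claim B follows the method of Ornstein [Or].

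4. **On [DaVi2].** By Theorem C, no isomorphism criterion valid for arbitrary shapes, such as the one obtained there, can be put in Borel form. That preprint also announces that isomorphism is a $G_\delta$-relation on a Polish space of admissible parameters. Theorem C shows that such a statement cannot hold on $\mathcal P(\mathbb Z)$ for any topology with the usual Borel sets. We use no results from [DaVi2].

5. **What remains open.** We have not determined the exact Borel class in Corollary 2.3, nor treated nonsingular $\mathbb Z^d$-actions along boxes for $d>1$. The transformations in Theorem 4.6 have an odometer factor, so the theorem does not address the weakly mixing subclass.
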